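\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}
\begin{document}
\title{Almost central elements and expansion of conjugacy classes in extensions of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Coxeter group $W$ of arbitrary rank, we determine all elements with finite conjugacy class in a split extension of $W$ by arbitrary automorphisms.
This extends a theorem of Nuida on involutions and graph automorphisms.
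When $W$ has no finite or affine component, we also determine, up to an absolute constant factor, the Cheeger constant of the conjugation action of $W$ on any group containing it as a normal subgroup.
Finally, we decide which split extensions of Coxeter groups by graph automorphisms are inner amenable.
\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system of any rank with Coxeter graph $\Gamma$, and let $\hW$ be a group containing $W$ as a normal subgroup.
An element of $\hW$ is \emph{almost central} if its conjugacy class is finite.
Nuida \cite[Theorem 3.1]{Nui} determined the almost central involutions in the case where $\hW=W\rtimes G$ and $G$ acts by automorphisms of $\Gamma$, and applied the result to the isomorphism problem of Coxeter groups.
We strengthen his theorem in three ways.

First, we remove the restrictions on the element and on the action (Theorem \ref{thm:FC}).
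We find all automorphisms of $W$ that fix a subgroup of finite index, and hence all almost central elements of $W\rtimes G$ for an arbitrary action of $G$.

Second, we replace the assertion that a class is infinite by an isoperimetric inequality of the optimal order (Theorem \ref{thm:iso}).
For a finite set $F\subseteq\hW$, let $\partial F$ be the set of pairs $(x,s)\in F\times S$ with $sxs\notin F$.
Thus $F$ is a union of $W$-conjugacy classes exactly when $\partial F$ is empty.
If $W$ has no finite or affine component, we prove that
\[
c\,\frac{\delta}{L+1}\ \le\ \inf_{\emptyset\ne F\subseteq W\sm\{1\}}\frac{|\partial F|}{|F|}\ \le\ 4\,\frac{\delta}{L+1}.
\]
Here $\delta$ is the minimal degree of $\Gamma$, and $L$ is the supremum of the sizes of the paths in $\Gamma$ whose vertices have degree at most $2$ and meet only edges with label $3$.
The constant $c>0$ is absolute, so it depends on neither the rank nor the labels; we do not compute its value.
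A formula of the same kind holds for every extension $\hW$, split or not.

Third, we pass from finite conjugacy classes to conjugation-invariant means (Theorem \ref{thm:mean}).
For actions by graph automorphisms, we determine the elements whose centralizer in $W$ is co-amenable, and we decide when $W\rtimes G$ is inner amenable.

The almost central elements of $W$ itself are known.
Qi \cite{Qi} showed that there are no nontrivial ones if $W$ is infinite, irreducible, non-affine and of finite rank, and the general case follows from Cornulier's description of the amenable radical \cite{Cor}.
Theorem \ref{thm:FC} is a short cocycle argument away from this; the main work lies in the other two theorems.
In finite rank, Marquis and Raum \cite{MR} found chains of conjugates of non-decreasing and unbounded length, and Chen \cite{Che} classified the finite orbits of an irreducible standard parabolic subgroup acting on $W$ by conjugation.
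Proposition \ref{prop:local} is a uniform quantitative form of Chen's result for hyperbolic parabolic subgroups.
For a fixed irreducible $W$ of finite rank, positivity of the infimum above follows from acylindrical hyperbolicity \cite{CF,Sis,DGO}, without an estimate in terms of $\Gamma$.
Soroko \cite{Sor} extended acylindrical hyperbolicity to $W\rtimes\Aut\Gamma$ in that case.
Duchesne, Tucker-Drob and Wesolek \cite{DTW} characterized inner amenability for wreath products and for graph products over finite graphs, and our criterion is modelled on the one they give for wreath products.
For acylindrical hyperbolicity of graph products over infinite graphs, which include right-angled Coxeter groups of infinite rank, see Paolini and Rabideau \cite{PR}.

We borrow three ideas.
Reduction to the hyperbolic Coxeter systems was used by Terragni \cite{Ter} to bound growth rates from below.
Free subgroups with short generators were used by Breuillard and Gelander \cite{BG} to prove uniform non-amenability.
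The passage from $W$ to $\hW$ in Section \ref{sec:iso} is a counting version of the convolution arguments in \cite{DTW}.

Section \ref{sec:prel} collects the background, and Section \ref{sec:main} states the theorems with some consequences and examples.
Section \ref{sec:local} studies conjugation by a single hyperbolic parabolic subgroup.
The Cheeger constant is estimated in Section \ref{sec:iso}, and the other two theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{On abstract groups}

We write $Z_H(X)$ for the centralizer of $X$ in $H$, and $\FC(H)$ for the subgroup of almost central elements of $H$.
An automorphism is \emph{virtually trivial} if its fixed subgroup has finite index.

A \emph{mean} on a set is a finitely additive probability measure defined on all its subsets.
A subgroup $H'\le H$ is \emph{co-amenable} if $H/H'$ has an $H$-invariant mean.
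Following Effros \cite{Eff}, we call $H$ \emph{inner amenable} if $H\sm\{1\}$ has a conjugation-invariant mean.
We use F{\o}lner's criterion for actions \cite{Ros}: if an action of $H$ on $X$ preserves a mean, then for every finite $\Sigma\subseteq H$ and every $\varepsilon>0$ there is a nonempty finite $F\subseteq X$ with $\sum_{g\in\Sigma}|gF\sm F|<\varepsilon|F|$.

\begin{lem}\label{lem:free}
Suppose that the free group on $a,b$ acts on a set with cyclic (possibly trivial) stabilizers.
Then every finite subset $F$ satisfies $|F|\le|aF\sm F|+|bF\sm F|$.
\end{lem}
\begin{proof}
Form a graph on $F$ with an edge labelled $g$ from $x$ to $gx$ whenever $g\in\{a,b\}$ and $x,gx\in F$.
It has $2|F|-|aF\sm F|-|bF\sm F|$ edges.
Reading labels embeds the fundamental group of each connected component in a stabilizer, so this fundamental group is cyclic.
Hence the graph has at most $|F|$ edges.
\end{proof}

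\subsection{Coxeter groups}

Our reference for standard facts is \cite{Hum}, and we assume $S\ne\emptyset$.

\subsubsection{Supports and roots}

Two generators $s,t$ are adjacent in $\Gamma$ if $m_{s,t}\ge3$.
For $I\subseteq S$, put $W_I=\langle I\rangle$, let $\Gamma_I$ be the full subgraph on $I$, and let $I^\perp$ be the set of generators that are neither in $I$ nor adjacent to $I$.
We write $s^\perp$ for $\{s\}^\perp$.
A \emph{component} is the vertex set $C$ of a connected component of $\Gamma$.
The group $W$ is the restricted direct product of the groups $W_C$, and $w_C$ denotes the coordinate of $w$ in $W_C$.
We call $C$ \emph{spherical} if $W_C$ is finite.
If $C$ is not spherical, no nontrivial element of $W_C$ normalizes the set $C$; in particular $W_C$ has trivial center.

Let $\ell(w)$ be the length of $w$ and $\supp(w)$ the set of generators in a reduced expression of $w$.
If $t\notin\supp(w)$, then $\supp(tw)=\supp(wt)=\supp(w)\cup\{t\}$.

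\begin{lem}[{\cite[Lemma 2.7 (2)]{Nui}}]\label{lem:supp}
If $t\in S\sm\supp(w)$ is adjacent to $\supp(w)$, then $\supp(twt)=\supp(w)\cup\{t\}$.
\end{lem}

Let $V$ be the geometric representation, with simple roots $\alpha_s$ and invariant form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{s,t})$.
Let $V_I$ be the span of the $\alpha_s$ with $s\in I$, and let $s_\beta$ be the reflection along a root $\beta$.
Automorphisms of $\Gamma$ act on $V$ by permuting the simple roots.
Thus $W\rtimes\Aut\Gamma$ preserves the form, and each of its elements makes only finitely many positive roots negative.

We need the following form of Tits' theorem on the fundamental chamber; it is \cite[Theorem 5.13]{Hum} applied to $W_{\supp(w)}$.

\begin{lem}\label{lem:chamber}
Let $v,v'\in V$ satisfy $\langle v,\alpha_s\rangle\le0$ and $\langle v',\alpha_s\rangle\le0$ for all $s\in S$.
If $w\cdot v'=v$, then $\langle v,\alpha_s\rangle=0$ for all $s\in\supp(w)$.
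\end{lem}

\subsubsection{Finite, affine and hyperbolic Coxeter groups}\label{sec:types}

Call a vertex of $\Gamma$ \emph{plain} if it has at most two neighbors and all edges at it have label $3$.
Call a finite connected subset $I\subseteq S$ \emph{tame} if the form is positive semidefinite on $V_I$, that is, if $W_I$ is finite or affine.
The classification of these groups \cite[Chapter 2]{Hum} shows:
\begin{equation}\label{eq:tame}
\begin{gathered}
\text{a tame graph has all degrees at most $4$,}\\
\text{and at most four of its vertices are not plain.}
\end{gathered}
\end{equation}

Call a finite subset $J\subseteq S$ \emph{hyperbolic} if it is minimal among those for which the form on $V_J$ is not positive semidefinite.
Such a set is connected.
The form on $V_J$ is nondegenerate, since otherwise $V_J$ would be spanned by a vector in the radical and some $V_{J\sm\{s\}}$.
Hence $W_J$ is hyperbolic in the sense of \cite[Sections 6.8--6.9]{Hum}, and the following facts hold.
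The form on $V_J$ has signature $(|J|-1,1)$, and $W_J$ acts on the associated hyperbolic space as a discrete group of finite covolume.
We have $3\le|J|\le10$, and only finitely many graphs occur with $|J|\ge4$.
A set of three generators with $m_{s,t}$ taking the values $p,q,r$ is hyperbolic if and only if $1/p+1/q+1/r<1$.

A component with no hyperbolic subset is spherical, affine, or of one of the types $A_\infty$, $A_{\pm\infty}$, $B_\infty$, $D_\infty$ (see \cite[Proposition 4.14]{Nui2}).
For such a component $C$, the group $W_C\rtimes\Aut\Gamma_C$ is amenable.
We denote the set of these components by $\mathcal A$, and the union of all other components by $S'$.

If $C$ is affine, then $W_C\rtimes\Aut\Gamma_C$ acts faithfully by isometries on a Euclidean space.
The elements of $C$ are the reflections in the walls of a simplex, and $\Aut\Gamma_C$ is the symmetry group of this simplex.
Let $T_C$ be the lattice of translations in $W_C$, which has finite index in $W_C$.
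Let $\Lambda_C$ be the group of all translations that normalize $W_C$ (the coweight lattice).
Put $T=\bigoplus_CT_C$ and $\Lambda=\bigoplus_C\Lambda_C$, with $C$ running over the affine components.
Then $\Lambda$ acts on $W$ by conjugation, trivially on the non-affine components.
Finally, let $W_{\mathrm{fin}}$ be the product of the finite groups $W_C$.

\section{The main theorems and their applications}\label{sec:main}

\subsection{Main theorems}

In a semidirect product $W\rtimes G$, we write $\rho_g(w)=gwg^{-1}$ for $g\in G$ and $w\in W$.

\begin{thm}\label{thm:FC}
Let $(W,S)$ be any Coxeter system.
\begin{enumerate}
\item An automorphism $\varphi$ of $W$ is virtually trivial if and only if it has the form
\begin{equation}\label{eq:form}
\varphi(ab)=\theta(a)\,\zeta(b)\,\lambda b\lambda^{-1}\qquad(a\in A,\ b\in B).
\end{equation}
Here $A$ is the product of finitely many finite groups $W_C$, $B$ is the product of the remaining $W_C$, $\theta\in\Aut A$, $\zeta$ is a homomorphism from $B$ to the center of $A$, and $\lambda\in\Lambda$.
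\item Let $G$ act on $W$ by arbitrary automorphisms.
Then $wg$ is almost central in $W\rtimes G$ if and only if $g\in\FC(G)$, the $G$-orbit of $w$ is finite, and the automorphism $v\mapsto w\rho_g(v)w^{-1}$ has the form \eqref{eq:form}.
\item Let $G$ act by graph automorphisms.
Then $wg$ is almost central in $W\rtimes G$ if and only if the following hold:
\begin{enumerate}
\item $g\in\FC(G)$, and every component meeting $\supp(w)$ has a finite $G$-orbit;
\item $\rho_g$ is the identity on all but finitely many components;
\item $\rho_g$ preserves every non-spherical component $C$, and the element $w_C\,\rho_g|_C$ of $W_C\rtimes\Aut\Gamma_C$ is a translation if $C$ is affine and is trivial otherwise.
\end{enumerate}
\end{enumerate}
\end{thm}

If $wg$ is an involution, the translations in (c) have order at most $2$, so they are trivial.
In this case (3) becomes \cite[Theorem 3.1 (1)]{Nui}.

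Now let $\hW$ be any group with $W\unlhd\hW$.
For a finite set $F\subseteq\hW$ and $I\subseteq S$, put
\[
\partial_IF=\{(x,s)\in F\times I\mid sxs\notin F\},\qquad\partial F=\partial_SF.
\]
The \emph{Cheeger constant of conjugation} is
\[
h(\hW)=\inf\left\{\frac{|\partial F|}{|F|}\ \middle|\ \emptyset\ne F\subseteq\hW\sm Z_{\hW}(W),\ F\text{ finite}\right\}.
\]
We compare it with three numbers in $\{0,1,2,\dots,\infty\}$:
\begin{itemize}
\item $\delta$ is the minimal degree of a vertex of $\Gamma$;
\item $L$ is the supremum of the sizes of the connected sets of plain vertices, with $L=0$ if no vertex is plain;
\item $\mu$ is the minimum, over $x\in\hW\sm Z_{\hW}(W)$, of the number of $s\in S$ with $sx\ne xs$.
\end{itemize}

\begin{thm}\label{thm:iso}
There is an absolute constant $c>0$ with the following property.
If $(W,S)$ has no spherical or affine component and $W\unlhd\hW$, then
\[
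\frac{c\,\delta}{L+1}\le h(W)\le\frac{4\,\delta}{L+1}
\qquad\text{and}\qquad
\frac{c\,\mu}{L+1}\le h(\hW)\le\frac{4\,\mu}{L+1}.
\]
\end{thm}

Taking $x\in S$ shows that $1\le\mu\le\delta$.
Also $\delta\le2$ whenever $L\ge1$, so the quotients are always defined.
The hypothesis on the components is necessary: a non-abelian finite or affine $W_C$ contains a finite non-central conjugacy class, and then $h(\hW)=0$.

For the third theorem, suppose that $G$ acts by graph automorphisms.
For $I\subseteq S$ put
\[
Z_I=\{wg\in W\rtimes G\mid w\in W_{I^\perp}\text{ and }\rho_g(s)=s\text{ for all }s\in I\}.
\]
This subgroup centralizes $W_I$.
We write $Z_s$ for $Z_{\{s\}}$, and $G_s$ for the stabilizer of $s$ in $G$.

\begin{thm}\label{thm:mean}
Let $(W,S)$ be any Coxeter system, and let $G$ act by graph automorphisms.
\begin{enumerate}
\item If a mean $m$ on $W\rtimes G$ is invariant under conjugation by $W$, then $m(Z_s)=1$ for every $s\in S'$.
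\item For $x\in W\rtimes G$, the subgroup $Z_W(x)$ is co-amenable in $W$ if and only if every finite subset of $S'$ is centralized by some $W$-conjugate of $x$.
\item The group $W\rtimes G$ is inner amenable if and only if one of the following exists:
\begin{enumerate}
\item a $G$-invariant mean on the set $\mathcal A$;
\item a $G$-invariant mean on $S'$ giving measure $1$ to $S'\cap s^\perp$ for every $s\in S'$;
\item a conjugation-invariant mean on $G\sm\{1\}$ giving measure $1$ to $G_s\sm\{1\}$ for every $s\in S$.
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{Consequences and examples}

\begin{cor}
Suppose that $(W,S)$ has no spherical or affine component, and let $W\unlhd\hW$.
\begin{enumerate}
\item We have $\FC(\hW)=\{x\in Z_{\hW}(W)\mid xW\in\FC(\hW/W)\}$.
\item Suppose that $|S|=n<\infty$.
Then every $x\in\hW\sm Z_{\hW}(W)$ has at least $(1+c/n^2)^k$ conjugates $wxw^{-1}$ with $\ell(w)\le k$.
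Every $W$-conjugation-invariant mean on $\hW$ is concentrated on $Z_{\hW}(W)$.
In particular $\Aut W$ is not inner amenable.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:FC} (1), the only virtually trivial automorphism of $W$ is the identity, so $\FC(\hW)\subseteq Z_{\hW}(W)$.
The normal subgroup $Z_{\hW}(W)$ meets $W$ trivially, so it embeds equivariantly in $\hW/W$.
This gives (1).

In (2) we have $L+1\le n$, so $h(\hW)\ge c/n$.
If $F_k$ is the set of conjugates in question, then $|F_{k+1}\sm F_k|\ge|\partial F_k|/n\ge c|F_k|/n^2$.
The assertions on means follow from F{\o}lner's criterion.
\end{proof}

\begin{cor}
A Coxeter group $W$ is inner amenable if and only if $\mathcal A\ne\emptyset$, or $I^\perp\ne\emptyset$ for every finite $I\subseteq S$.
\end{cor}
\begin{proof}
Take $G=1$ in Theorem \ref{thm:mean} (3).
If $\mathcal A=\emptyset$, then (b) holds exactly when the sets $s^\perp$ have the finite intersection property.
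\end{proof}

\begin{exmp}
Let $S=\{s,t\}$ with $m_{s,t}=\infty$, and let $\tau$ exchange $s$ and $t$.
Then $s\tau$ is a translation, so it is almost central in $W\rtimes\langle\tau\rangle$, although $\tau$ acts nontrivially on an infinite irreducible group.
This cannot happen for involutions.
\end{exmp}

\begin{exmp}
For type $E_n$ with $n\ge10$ we have $\delta=1$ and $L=n-4$, so $h(W)$ has order exactly $1/n$.
In the union $E_\infty$ of these groups, all generators are conjugate and every finite subset of $S$ is centralized by a generator.
So the centralizer of a reflection is co-amenable, although it has infinite index.
\end{exmp}

\begin{exmp}
Theorem \ref{thm:mean} (1) does not extend to arbitrary automorphisms.
Let $S$ consist of $s$ and $u_n,t_n$ for $n\ge1$, with $m_{s,u_n}=m_{u_n,t_n}=\infty$ and all other pairs commuting.
Let $g_n\in\Aut W$ send $s$ to $st_n$ and fix the other generators.
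In $W\rtimes\Aut W$, conjugation by $s$ exchanges $g_n$ and $t_ng_n$, and every generator other than $s$ and $u_n$ commutes with both.
A limit point of the uniform measures on the sets $\{g_n,t_ng_n\}$ is a $W$-invariant mean that gives measure $0$ to the centralizer of $s$.
\end{exmp}

\section{Conjugation by hyperbolic parabolic subgroups}\label{sec:local}

Throughout this section $G$ acts by graph automorphisms.
Then $W\rtimes G$ acts on $V$, not necessarily faithfully.
Our aim is the following inequality.

\begin{prop}\label{prop:local}
There is an absolute constant $K$ such that $|F\sm Z_J|\le K|\partial_JF|$ for every hyperbolic subset $J\subseteq S$ and every finite $F\subseteq W\rtimes G$.
\end{prop}

Call three roots $\beta_1,\beta_2,\beta_3$ a \emph{facing triple} if $\langle\beta_i,\beta_j\rangle<-1$ for all $i\ne j$.

\begin{lem}\label{lem:triple}
There is an absolute constant $N$ such that, for every hyperbolic $J$, the root system of $W_J$ contains a facing triple with $\ell(s_{\beta_i})\le N$ for $i=1,2,3$.
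\end{lem}
\begin{proof}
First fix $J$.
The lattice $W_J$ is non-elementary, so it contains loxodromic elements $g_1,g_2,g_3$ with distinct attracting fixed points.
Represent these points by isotropic vectors $v_i\in V_J$ in one half of the isotropic cone, so that $\langle v_i,v_j\rangle<0$ for $i\ne j$.
We have $g_i\cdot v_i=\kappa_iv_i$, where $\kappa_i>1$ is a simple eigenvalue and all other eigenvalues of $g_i$ on $V_J$ have modulus at most $1$.
The simple roots span $V_J$, so there is a root $\gamma_i=\pm\alpha_s$, with $s\in J$, such that $\kappa_i^{-k}g_i^k\cdot\gamma_i$ converges to a positive multiple of $v_i$ as $k\to\infty$.
For large $k$, the roots $g_i^k\cdot\gamma_i$ form a facing triple.

Only finitely many graphs occur with $|J|\ge4$, so it remains to bound the lengths uniformly when $|J|=3$.
These cases are parametrized by the points $(1/p,1/q,1/r)$ of $\{0,\frac12,\frac13,\dots\}^3$ whose coordinates have sum less than $1$.
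This set is compact, because such a sum is at most $41/42$.
Suppose that three roots are obtained by applying fixed words in the generators to fixed roots $\pm\alpha_s$.
Their inner products are then polynomials in $\cos(\pi/p)$, $\cos(\pi/q)$ and $\cos(\pi/r)$.
Words that give a facing triple at one point therefore do so in a neighborhood of that point.
By compactness, finitely many choices of words suffice.
\end{proof}

\begin{lem}\label{lem:dich}
Let $\beta_1,\beta_2,\beta_3$ be a facing triple spanning a subspace $P$.
Then $\dim P=3$, and $a=s_{\beta_1}s_{\beta_2}$ and $b=s_{\beta_1}s_{\beta_3}$ freely generate a free group $H$.
If $x\in W\rtimes G$ does not fix $P$ pointwise, then $Z_H(x)$ is cyclic.
\end{lem}
\begin{proof}
The Gram matrix of the triple has negative determinant.
Hence $P$ has dimension $3$ and signature $(2,1)$, and $V=P\oplus P^\perp$.
The vector $v=\beta_1+\beta_2+\beta_3$ and the vectors $\beta_i+\beta_j$ with $i\ne j$ have negative norm and lie in the same half of the negative cone of $P$.
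In the hyperbolic plane defined by this half, we thus have $\langle\,\cdot\,,\beta_i+\beta_j\rangle<0$.
So the three closed half-planes $\langle\,\cdot\,,\beta_i\rangle\ge0$ are pairwise disjoint, and they miss the point given by $v$.
By ping-pong, the three reflections generate a discrete free product of three groups of order $2$.
Therefore $H$ is free on $a,b$ and acts on $P$ as a Fuchsian group.
It acts trivially on $P^\perp$.

Suppose that $Z_H(x)$ is not cyclic.
It is then a non-abelian free Fuchsian group, so it contains three hyperbolic elements with distinct attracting fixed points.
Let $\mathbb Rv_1,\mathbb Rv_2,\mathbb Rv_3$ be the corresponding isotropic lines, which span $P$.
Each of them is a full eigenspace in $V$ of an element commuting with $x$, so $x\cdot v_i=c_iv_i$ for some scalars $c_i$.
As $\langle v_i,v_j\rangle\ne0$, we get $c_ic_j=1$ for $i\ne j$.
Thus $x$ acts on $P$ as $1$ or $-1$.
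The second case is impossible, because $P$ contains infinitely many roots and $x$ changes the sign of only finitely many.
\end{proof}

\begin{lem}\label{lem:fix}
If $J$ is hyperbolic and $x\in W\rtimes G$ fixes $V_J$ pointwise, then $x\in Z_J$.
\end{lem}
\begin{proof}
The least eigenvalue of the Gram matrix of $J$ is negative.
By the Perron--Frobenius theorem it has an eigenvector $(c_s)_{s\in J}$ with all $c_s>0$.
Put $v=\sum_{s\in J}c_s\alpha_s$.
Then $\langle v,\alpha_s\rangle\le0$ for all $s\in S$, with equality exactly when $s\in J^\perp$.
Write $x=wg$, and apply Lemma \ref{lem:chamber} with $v'=g\cdot v$.
It gives $w\in W_{J^\perp}$.
Hence $w$ fixes $V_J$ pointwise, and so does $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Take a triple as in Lemma \ref{lem:triple}, and let $P,a,b,H$ be as in Lemma \ref{lem:dich}.
Induction on the length gives
\begin{equation}\label{eq:length}
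|yFy^{-1}\sm F|\le\ell(y)\,|\partial_JF|\qquad\text{for all }y\in W_J.
\end{equation}
For $u\in W_J$, let $X_u$ be the set of elements of $W\rtimes G$ that do not fix $u\cdot P$ pointwise.
The group $uHu^{-1}$ preserves $u\cdot P$, so it acts on $X_u$ by conjugation.
The stabilizers are cyclic, by Lemma \ref{lem:dich} for the triple $(u\cdot\beta_i)$.
The free generators $uau^{-1}$ and $ubu^{-1}$ have length at most $2N+2\ell(u)$.
Lemma \ref{lem:free} and \eqref{eq:length} now give
\[
|F\cap X_u|\le4(N+\ell(u))\,|\partial_JF|.
\]

Let $P_k$ be the sum of the spaces $u\cdot P$ over $u\in W_J$ with $\ell(u)\le k$.
If $P_{k+1}=P_k$, then $P_k$ is $W_J$-invariant.
An invariant subspace contains $\alpha_s$, for $s\in J$, as soon as it is not orthogonal to $\alpha_s$.
Since $P_k$ contains a root and $J$ is connected, it follows that $P_k=V_J$.
As $\dim P=3$ and $\dim V_J\le10$, we conclude that $P_7=V_J$.
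So $V_J$ is the sum of at most eight spaces $u\cdot P$ with $\ell(u)\le7$.
By Lemma \ref{lem:fix}, the corresponding sets $X_u$ cover the complement of $Z_J$.
Thus $K=32(N+7)$ works.
\end{proof}

\section{On the Cheeger constant of conjugation}\label{sec:iso}

This section proves Theorem \ref{thm:iso}, so we assume that no component is spherical or affine.
In particular $W$ has trivial center, and $W\sm\{1\}\subseteq\hW\sm Z_{\hW}(W)$.

\step{Step 1: the upper bounds.}

One-element sets give $h(W)\le\delta$ and $h(\hW)\le\mu$.
This settles the case $L=0$.

Otherwise let $I$ be a connected set of $k$ plain vertices, where $1\le k<\infty$.
It is not a cycle, since a cycle of plain vertices is an affine component.
So it has type $A_k$.
Let $F$ be the set of the $k(k+1)/2$ reflections of $W_I$.
If $(x,s)\in\partial F$, then $s$ lies outside $I$ and is adjacent to $\supp(x)$.
At most two edges leave $I$, each from an end vertex, and an end vertex lies in the support of exactly $k$ reflections.
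Hence $|\partial F|\le2k$.
It follows that $h(\hW)\le h(W)\le4/(L+1)$, which suffices because $\delta\ge\mu\ge1$.

\medskip
The lower bounds are trivial if $L=\infty$, so assume $L<\infty$ from now on.
By Zorn's lemma, choose a maximal family $\mathcal J$ of pairwise disjoint hyperbolic subsets of $S$, and let $U$ be its union.
Every finite connected subset of $S\sm U$ is tame.
By \eqref{eq:tame},
\begin{equation}\label{eq:four}
\text{a vertex outside $U$ has at most four neighbors outside $U$.}
\end{equation}
For $x\in W$, let $n(x)$ be the number of $J\in\mathcal J$ that meet $\supp(x)$ or are adjacent to it.
These are the $J$ with $x\notin W_{J^\perp}$.
Apply Proposition \ref{prop:local} with $G=1$ and sum over the disjoint sets $J$.
For every finite $F\subseteq W$ we obtain
\begin{equation}\label{eq:sum}
\sum_{x\in F}n(x)\le K|\partial F|.
\end{equation}

\step{Step 2: every vertex is at distance at most $R=5(L+1)$ from $U$.}

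Suppose that $s$ is not.
Then there is a path of $R$ distinct vertices, starting at $s$, all at distance at least $2$ from $U$.
Indeed, if the component of $s$ meets $U$, take an initial segment of a shortest path to $U$.
If it does not, the component is an infinite set by our hypothesis, and its degrees are bounded by \eqref{eq:four}; so it contains arbitrarily long paths starting at $s$.

The vertices of this path and all their neighbors form a finite connected subset of $S\sm U$, which is tame.
By \eqref{eq:tame}, at most four vertices of the path are not plain in $\Gamma$.
Deleting them leaves at most five connected sets of plain vertices.
Hence $R\le5L+4$, a contradiction.

\step{Step 3: $h(W)\ge1/\bigl(5(K+1)(L+1)\bigr)$.}

Let $F\subseteq W\sm\{1\}$ be finite, and let $d(x)$ be the distance in $\Gamma$ from $\supp(x)$ to $U$.
Put $F_1=\{x\in F\mid d(x)\le1\}$, and $F_k=\{x\in F\mid d(x)=k\}$ for $2\le k\le R$.
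These sets partition $F$ by Step 2, and $|F_1|\le K|\partial F|$ by \eqref{eq:sum}.

For $x\in F_k$ with $k\ge2$, choose a vertex $t_x$ adjacent to $\supp(x)$ at distance $k-1$ from $U$.
Put $x'=t_xxt_x$.
By Lemma \ref{lem:supp} we have $d(x')=k-1$, and $t_x$ is the only vertex of $\supp(x')$ at that distance from $U$.
So $x'$ determines $x$.
Moreover, either $x'\in F_{k-1}$ or $(x,t_x)\in\partial F$.
Therefore
\[
|F_k|\le|F_{k-1}|+|\partial F\cap(F_k\times S)|.
\]
Adding these inequalities gives $|F_k|\le|F_1|+|\partial F|\le(K+1)|\partial F|$ for every $k$.
Hence $|F|\le R(K+1)|\partial F|$.

\step{Step 4: if $D$ is an integer with $8\le D\le\delta$, then $h(W)\ge D/(25K+2)$.}

Call $x\in W\sm\{1\}$ \emph{heavy} if at least $D/2$ vertices of $U$ lie in $\supp(x)$ or are adjacent to it, and \emph{light} otherwise.
Split a finite set $F\subseteq W\sm\{1\}$ into its heavy part $F_{\mathrm h}$ and its light part $F_{\mathrm l}$.
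The members of $\mathcal J$ have at most ten elements, so $n(x)\ge D/20$ for heavy $x$.
By \eqref{eq:sum},
\[
|F_{\mathrm h}|\le20K|\partial F|/D.
\]

By \eqref{eq:four}, a vertex outside $U$ has at least $D-4\ge D/2$ neighbors in $U$.
So every element whose support is not contained in $U$ is heavy.
If $x$ is light, then $\supp(x)\subseteq U$, and at least $D/2$ vertices $t\notin U$ are adjacent to $\supp(x)$.
For each such $t$, Lemma \ref{lem:supp} shows that $t$ is the only vertex of $\supp(txt)$ outside $U$.
Thus $txt$ is heavy and determines the pair $(x,t)$.
Either $txt\in F_{\mathrm h}$ or $(x,t)\in\partial F$, so
\[
(D/2)\,|F_{\mathrm l}|\le|F_{\mathrm h}|+|\partial F|.
\]
Combining the two estimates gives
$|F|\le\frac54|F_{\mathrm h}|+2|\partial F|/D\le(25K+2)|\partial F|/D$.

\medskip
Put $c_0=1/(35(K+1))$.
Step 3 for $\delta\le7$ and Step 4 for $\delta\ge8$ show that
\begin{equation}\label{eq:hW}
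h(W)\ge c_0\,\delta/(L+1).
\end{equation}

\step{Step 5: $h(\hW)\ge\min\{h(W)/2,\ \mu\}$.}

Conjugation by $W$ preserves each coset of $W$ in $\hW$.
So it suffices to treat a finite set $F\subseteq\hW\sm Z_{\hW}(W)$ contained in one coset.
Put $r=|F|$.
If $r=1$, then $|\partial F|\ge\mu$.

Let $r\ge2$.
For $w\in W\sm\{1\}$, let $f(w)$ be the number of pairs $(x,y)\in F\times F$ with $xy^{-1}=w$.
The level sets $Y_k=\{w\mid f(w)\ge k\}$, for $k\ge1$, satisfy
\[
\sum_k|Y_k|=r(r-1),\qquad
\sum_k|\partial Y_k|=\sum_{w\ne1}\sum_{s\in S}\max\{0,\ f(w)-f(sws)\}.
\]
Conjugation by $s$ carries a pair $(x,y)$ counted by $f(w)$ to a pair counted by $f(sws)$, unless $(x,s)$ or $(y,s)$ lies in $\partial F$.
This map is injective, so the last sum is at most $2(r-1)|\partial F|$.
Since $|\partial Y_k|\ge h(W)|Y_k|$ for every nonempty $Y_k$, we get $|\partial F|\ge h(W)\,r/2$.

\medskip
As $\mu\le\delta$, Step 5 and \eqref{eq:hW} prove Theorem \ref{thm:iso} with $c=c_0/2$.\qed

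\section{Proofs of the remaining theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:FC}}

\step{Step 1: $\FC(W)=W_{\mathrm{fin}}\times T$.}

This is known, as noted in the introduction, but it now has a short proof.
We may assume that $W$ is infinite and irreducible.
If $W$ is affine, translations have finite classes.
Conversely, an almost central element centralizes a sublattice of finite index in $T$, so its linear part is trivial.
If $W$ is non-affine of finite rank, then $h(W)>0$ by Theorem \ref{thm:iso}, so there is no nontrivial finite class.
If the rank is infinite, repeated use of Lemma \ref{lem:supp} shows that every $w\ne1$ has conjugates with arbitrarily large support.

\step{Step 2: proof of (1).}

An automorphism of the form \eqref{eq:form} fixes every element of $\ker\zeta$ that commutes with $\lambda$.
These elements form a subgroup of finite index, because $A$ is finite and $\lambda$ has finitely many nontrivial coordinates.

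Conversely, suppose that $\varphi$ is virtually trivial.
It fixes pointwise a normal subgroup $M$ of finite index.
For $w\in W$ and $y\in M$ we have $wyw^{-1}=\varphi(w)y\varphi(w)^{-1}$.
Hence $e(w)=\varphi(w)w^{-1}$ centralizes $M$, and so lies in $\FC(W)$.
Also $e(w)$ depends only on the coset $wM$, so $e$ takes finitely many values.
By Step 1 these lie in $A\times T'$, where $A$ is a product of finitely many finite groups $W_C$ and $T'$ is a product of finitely many lattices $T_C$.
Let $B$ be the product of the groups $W_C$ not contained in $A$.

For $a\in A$, the element $\varphi(a)=e(a)a$ of $A\times T'$ has finite order, so it lies in $A$.
Thus $\varphi$ restricts to an automorphism $\theta$ of $A$.
For $b\in B$, write $\varphi(b)=\zeta(b)\psi(b)$ with $\zeta(b)\in A$ and $\psi(b)\in B$.
Both $\zeta$ and $\psi$ are homomorphisms.
Since $\varphi(b)$ commutes with $\varphi(A)=A$, the element $\zeta(b)$ is central in $A$.

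The map $e'(b)=\psi(b)b^{-1}$ takes finitely many values, all in $T'$.
Write $T'$ additively and let $B$ act on it by conjugation.
Then $e'(b_1b_2)=e'(b_1)+b_1\cdot e'(b_2)$.
So the maps $v\mapsto e'(b)+b\cdot v$ define an affine action of $B$ on $T'\otimes\mathbb R$ in which the orbit of $0$ is finite.
The barycenter $\lambda$ of this orbit is fixed, which means that $e'(b)=\lambda-b\cdot\lambda$.
Regarding $\lambda$ as a translation, we obtain
\[
\lambda b\lambda^{-1}=e'(b)\,b=\psi(b)\qquad\text{and}\qquad\lambda^{-1}b\lambda=e'(b)^{-1}b\in B.
\]
Hence $\lambda\in\Lambda$, and $\varphi$ has the form \eqref{eq:form}.

\step{Step 3: proof of (2).}

The class of $x=wg$ is the union of the $G$-conjugates of its $W$-orbit.
So it is finite if and only if both the $W$-orbit and the $G$-orbit of $x$ are finite.
The first condition says that conjugation by $x$ is a virtually trivial automorphism of $W$, and (1) applies.
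Since $kxk^{-1}=\rho_k(w)\,kgk^{-1}$ for $k\in G$, the second says that $w$ has a finite $G$-orbit and $g\in\FC(G)$.

\step{Step 4: proof of (3).}

Put $\varphi(v)=w\rho_g(v)w^{-1}$.
We first show that $\varphi$ has the form \eqref{eq:form} if and only if (b) and (c) hold.
If they hold, take $\zeta$ trivial and $\lambda$ given by the translations in (c).
Take for $A$ the product of the finite groups $W_C$ for which $w_C\ne1$ or $\rho_g$ is not the identity on $C$.

Conversely, assume \eqref{eq:form} and let $W_C\le B$.
The group $\varphi(W_C)=W_{\rho_g(C)}$ is contained in $A\times W_C$, but not in $A=\varphi(A)$.
Hence $\rho_g(C)=C$, and $\varphi$ acts on $W_C$ as conjugation by $\lambda$.
For all but finitely many $C$, the action of $\lambda$ on $W_C$ is trivial and $w_C=1$.
This gives (b).

Now let $C$ be non-spherical.
If $C$ is not affine, then $\varphi$ is the identity on $W_C$, so $w_C$ normalizes the set $C$.
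Thus $w_C=1$ and $\rho_g|_C$ is the identity.
If $C$ is affine, the isometry $\lambda_C^{-1}w_C\,\rho_g|_C$ commutes with $W_C$.
It preserves each wall of the fundamental simplex, so it fixes the vertices and is trivial.
This gives (c).

Finally, under (c) the set $\supp(w)$ meets only spherical or affine components, and these have finite rank.
So the $G$-orbit of $w$ is finite if and only if each of these components has a finite $G$-orbit.
Now (3) follows from (2).\qed

\subsection{Proof of Theorem \ref{thm:mean}}

\step{Step 1: proof of (1).}

Let $J$ be hyperbolic.
The complement of $Z_J$ is invariant under conjugation by $W_J$.
If it had positive measure, it would carry a $W_J$-invariant mean, and F{\o}lner's criterion would contradict Proposition \ref{prop:local}.
So $m(Z_J)=1$, and $m(Z_s)=1$ for $s\in J$.

Every vertex of $S'$ is joined by a path to a hyperbolic subset.
Since $m(tZ_st)=m(Z_s)$, it is enough to prove that
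\[
Z_s\cap tZ_st\subseteq Z_t\qquad\text{whenever $s$ and $t$ are adjacent.}
\]
Let $x=wg$ lie in the left side, and put $t'=\rho_g(t)$.
Then $txt=w'g$ with $w'=twt'$, and both $w$ and $w'$ lie in $W_{s^\perp}$.
As $\rho_g$ fixes $s$, both $t$ and $t'$ are adjacent to $s$, so neither lies in $s^\perp$.
Comparing supports in $tw=w't'$ gives $t=t'$.
Thus $t$ belongs to neither $\supp(w)$ nor $\supp(twt)$.
Lemma \ref{lem:supp} shows that $w\in W_{t^\perp}$, so $x\in Z_t$.

\step{Step 2: proof of (2).}

Co-amenability of $Z_W(x)$ means that the $W$-class of $x$ carries a $W$-invariant mean.
By (1), such a mean gives measure $1$ to $\bigcap_{s\in I}Z_s$ for every finite $I\subseteq S'$.
So this intersection contains a $W$-conjugate of $x$.

Conversely, for each finite $I\subseteq S'$ choose a $W$-conjugate $x_I$ of $x$ that centralizes $I$.
A limit point of the net of point masses at the $x_I$ is a $W_{S'}$-invariant mean on the class.
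Such means form a compact convex set.
The amenable group $W_{S\sm S'}$ commutes with $W_{S'}$, so it acts on this set and has a fixed point.

\step{Step 3: each of (a), (b), (c) implies inner amenability.}

A mean as in (b) or (c) can be regarded as a mean on $(W\rtimes G)\sm\{1\}$.
It is $G$-invariant.
It is also invariant under each $s\in S$, because it is concentrated on the centralizer of $s$.

Let $\nu$ be a mean as in (a).
For one component $C$ in each $G$-orbit in $\mathcal A$, choose a mean $m_C$ on $W_C\sm\{1\}$ that is invariant under the amenable group $W_C\rtimes\Aut\Gamma_C$.
Transport it by $G$ to the other components in the orbit; this is well defined by the invariance under $\Aut\Gamma_C$.
Then $\int m_C\,d\nu(C)$ is invariant under both $W$ and $G$.

\step{Step 4: inner amenability implies (a), (b) or (c).}

Let $m$ be a conjugation-invariant mean on $(W\rtimes G)\sm\{1\}$.
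Let $X_0$ be the set of elements $wg$ with $\supp(w)\not\subseteq S'$, and let $X_1$ be the set of those with $\supp(w)\cap S'\ne\emptyset$.
Both sets are invariant under conjugation by $G$.

Suppose that $m(X_0)>0$.
Assign to $wg\in X_0$ the uniform probability measure on the finite set of components in $\mathcal A$ that meet $\supp(w)$.
This assignment is $G$-equivariant.
Its average with respect to the normalized restriction of $m$ to $X_0$ is a mean as in (a).

Suppose that $m(X_1)>0$.
Average in the same way the uniform measures on the sets $\supp(w)\cap S'$.
The result is a $G$-invariant mean on $S'$, and by (1) it is as in (b).

In the remaining case $m$ is concentrated on $G$.
For $s\in S$ it is then also concentrated on $G\cap sGs$.
This intersection equals $G_s$, because $sgs=s\rho_g(s)\,g$.
So $m$ is as in (c).\qed

\end{document}
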